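\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On scattering for the 2D cubic resonant system below $h^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zhao proved large data scattering in $L^2_xh^1$ for the defocusing cubic resonant system on $\R^2\times\Z^2$. We go below the conserved $h^1$ norm. For every $s>0$, data in $L^2_xh^s$ give global solutions if their frequency tail in $x$ decays like a fixed power of a logarithm, and these solutions scatter if the spatial tail does too. With no condition in $x$, we prove scattering in a space strictly larger than $L^2_xh^1$, in which the weight $\jp j$ is lowered by more than any power of $\log\jp j$. We show that the $h^s$ norm grows at most polynomially in the $L^4_{t,x}\ell^2$ norm, and we prove a long time estimate that tolerates this growth. The case of arbitrary data in $L^2_xh^s$, $0<s<1$, remains open.
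\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Statements of the main results}
We consider the Cauchy problem
\begin{equation}\label{eq}
i\partial_tu_j+\Delta u_j=F_j(u):=\sum_{\mathcal R(j)}u_{j_1}\bar u_{j_2}u_{j_3},\qquad u(0)=u_0,
\end{equation}
for $u=\{u_j(t,x)\}_{j\in\Z^2}$, $x\in\R^2$, where
\[
\mathcal R(j)=\{(j_1,j_2,j_3)\in(\Z^2)^3:\ j_1-j_2+j_3=j,\ |j_1|^2-|j_2|^2+|j_3|^2=|j|^2\}.
\]
For a positive weight $\mu$ on $\Z^2$, let $\ell^2_\mu$ be the space with norm $\|\mu a\|_{\ell^2}$. For $\mu=\jp j^s$ this is $h^s$. A global solution \emph{scatters} in a space $Y$ if there are $u^\pm\in Y$ with $\|u(t)-e^{it\Delta}u^\pm\|_Y\to0$ as $t\to\pm\infty$.

Yang and Zhao \cite{YZ} proved global well-posedness and scattering in $L^2_xh^1$, whereas the local theory works in $L^2_xh^s$ for all $s>0$. Our first theorem covers this whole range, up to a logarithmic condition in $x$.

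\begin{theorem}\label{thmA}
Let $0<s<1$ and $u_0\in L^2_xh^s$.
\begin{enumerate}
\item The solution of \eqref{eq} is global if
\begin{equation}\label{tail1}
\liminf_{R\to\infty}\,(\log R)^{100}\|\hat u_0\|_{L^2(|\xi|>R)\ell^2}<\infty.
\end{equation}
\item It belongs to $L^4_{t,x}h^s(\R\times\R^2)$ and scatters in $L^2_xh^s$ if
\begin{equation}\label{tail2}
\liminf_{R\to\infty}\,(\log R)^{100}\big(\|\hat u_0\|_{L^2(|\xi|>R)\ell^2}+\|u_0\|_{L^2(|x|>R)\ell^2}\big)<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

The second theorem assumes nothing in $x$ beyond square integrability.

\begin{theorem}\label{thmB}
Let $\omega(j)=\jp j\exp\big(-(\log\jp j)^{1/250}\big)$. For every $u_0\in L^2_x\ell^2_\omega$, the solution of \eqref{eq} is global, belongs to $L^4_{t,x}\ell^2_\omega(\R\times\R^2)$, and scatters in $L^2_x\ell^2_\omega$. If $u_0\in L^2_xh^s$ with $s\ge1$, it also scatters in $L^2_xh^s$.
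\end{theorem}

Viewing the $u_j$ as Fourier coefficients on $\T^2$, we identify $H^s(\R^2\times\T^2)$ with $L^2_xh^s\cap H^s_x\ell^2$.

\begin{corollary}\label{cor}
The system \eqref{eq} is globally well-posed in $H^s(\R^2\times\T^2)$ for every $0<s<1$.
\end{corollary}

\begin{remark}
Theorem \ref{thmB} contains \cite[Theorem 1.1]{YZ}, which is not used in the proof. It allows, for example, the weights $\jp j(\log(2+|j|))^{-A}$ for all $A$.
\end{remark}

\begin{remark}
The perturbative local theory stops at $s=0$. If $a$ is the $\ell^2$-normalized indicator of $[-J,J]^2$, then $\|F(a)\|_{\ell^2}\ge\langle F(a),a\rangle\sim\log J$; see \cite[Section 1]{HK1}. Data $\phi(x)a$ then show that the cubic Picard iterate is unbounded on $L^2_x\ell^2$.
\end{remark}

\begin{remark}\label{open}
One expects scattering for all data in $L^2_xh^s$, $s>0$. We do not prove this: Theorem \ref{thmA} misses it by a logarithm in $x$. See the Appendix.
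\end{remark}

\subsection{Background and motivations}
The problem is connected with three lines of work.
\begin{enumerate}[\bf (1)]
\item {\bf NLS on waveguides.} Resonant systems describe large scale solutions on $\R^m\times\T^n$, as found by Hani and Pausader \cite{HP}. The system \eqref{eq} arises in Zhao's work \cite{Z} on $\R^2\times\T^2$. Its analogue indexed by $\Z$ was treated in \cite{YLZ} and applied in \cite{CGYZ}.
\item {\bf Cubic NLS on $\T^2$.} Local well-posedness in $H^s$, $s>0$, is due to Bourgain \cite{B1}. Herr and Kwak proved the sharp $L^4$ Strichartz estimate \cite{HK1} and then large data global well-posedness for all $s>0$ \cite{HK2}. Corollary \ref{cor} is the counterpart of the latter result for \eqref{eq}.
\item {\bf Mass-critical NLS.} With a single nonzero component, \eqref{eq} is the cubic NLS on $\R^2$, solved by Dodson \cite{D}. Wang \cite{W} recently gave a direct proof of Dodson's theorem and extended it to finite Hamiltonian systems. He combines an almost conserved energy \cite{CKSTT} with the bilinear virial identity of Planchon and Vega \cite{PV} (see also \cite{CGT}). Su and Zhao \cite{SZ} obtained long time bilinear estimates in three dimensions from a directional interaction identity.
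\end{enumerate}
To our knowledge, no large data result for \eqref{eq} below $h^1$ was known.

\subsection{Comparison with the $h^1$ case}
Two difficulties appear below $h^1$.

\smallskip
1. \emph{No controlling conservation law.} The $\ell^2$ and $h^1$ norms are conserved, but the norms in between are not. The $\ell^2$ norm does not control the nonlinearity.

\smallskip
2. \emph{An unbounded coupling.} On the modes $|j|\le J$, the nonlinearity can be as large as $\log J$ times the cube of the $\ell^2$ norm. A solution moving to large $j$ thus behaves like one whose mass keeps increasing. The results of \cite{D,W,YZ} concern a fixed coupling, and we need estimates with explicit dependence on it.

\subsection{Overview of the strategy}
Call a weight $\mu$ \emph{admissible} if $\mu(j)\lesssim\mu(j')$ whenever $\jp j\le2\jp{j'}$. The weights $\jp j^s$ and $\omega$ are admissible. Lemma \ref{lem:tri} and the usual Strichartz contraction argument give the local theory.

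\begin{proposition}\label{local}
Let $0<s\le1$ and $u_0\in L^2_xh^s$.
\begin{enumerate}
\item There is a unique maximal solution on an interval $(T_-,T_+)$, lying in $C_tL^2_xh^s\cap L^4_{t,x}h^s$ on compact subintervals. It depends continuously on $u_0$ and conserves the $L^2_x\ell^2$ norm.
\item If $\|u_0\|_{L^2_xh^s}$ is small, then $u$ is global and $\|u\|_{L^4_{t,x}h^s}\lesssim\|u_0\|_{L^2_xh^s}$.
\item If $u\in L^4_{t,x}h^s$ on $[0,T_+)$, then $T_+=\infty$. If moreover $\mu$ is admissible and $u_0\in L^2_x\ell^2_\mu$, then $u\in C_tL^2_x\ell^2_\mu\cap L^4_{t,x}\ell^2_\mu$ on $[0,\infty)$, and $u$ scatters forward in $L^2_x\ell^2_\mu$.
\end{enumerate}
\end{proposition}

The large data argument has three parts.

\smallskip
1. \emph{Polynomial growth in $j$.} For a concave function of $|j|^2$, the resonance relation bounds the flux by the third largest frequency. As a result the $h^s$ norm is at most a power of $S=\|u\|_{L^4_{t,x}\ell^2}^4$, and the effective coupling is $O(\log S)$.

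\smallskip
2. \emph{A quantitative barrier in $\xi$.} If the data near $x$-frequency $K$ are smaller than a fixed negative power of the coupling, then $S\lesssim1+K^2T$ on $[0,T]$. The outline of this step is that of Wang \cite{W}: an almost conserved low frequency energy, the Planchon--Vega identity, and a localization to thin frequency layers. Band-limited interaction weights and induction on frequency also occur in \cite{SZ}. The additions here are the polynomial dependence on the coupling, the treatment of large $j$ by almost endpoint Strichartz estimates, and the removal of very high $x$-frequencies by a small solution.

\smallskip
3. \emph{Conclusion.} The two bounds exclude finite time blowup. Scattering follows from the pseudoconformal symmetry, as in \cite{BC,T,W}.

\subsection{Organization of the rest of this paper}
Section 2 fixes notation and function spaces. Section 3 treats the resonances and the growth in $j$. The barrier estimate is set up in Section 4 and proved in Section 5. Section 6 proves the main results, and Section 7 contains further remarks.

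\section{Preliminaries}
\subsection{Notations}
We write $|a|$ and $|a|_s$ for the $\ell^2$ and $h^s$ norms of a sequence, and $\langle a,b\rangle=\sum a_j\bar b_j$. Functions take values in $\ell^2$ unless stated otherwise. We write $\|z\|_p$ for the \emph{spacetime} $L^p$ norm of $|z|$ on the time interval at hand, and $\|z(t)\|_{L^2}$ for the spatial norm.

The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Fix a smooth, radial, nonincreasing $\chi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $P_{\le N}=\chi(D_x/N)$, $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$.

A \emph{piece} of $z$ is a convolution in $x$ of $z$ with a complex measure of total variation $O(1)$. Translates and smooth frequency localizations of $z$ are pieces. So are its derivatives, if its spectrum lies in $|\xi|\le2$. By Minkowski's inequality, estimates that are uniform over translates hold for all pieces.

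\subsection{Function spaces}
For a compact interval $I$ and a right-continuous function $\phi$ with values in a Hilbert space, set
\[
\|\phi\|_{V^2(I)}=\sup_I\|\phi(t)\|_{L^2}+\sup_{t_0<t_1<\cdots}\Big(\sum_k\|e^{-it_k\Delta}\phi(t_k)-e^{-it_{k-1}\Delta}\phi(t_{k-1})\|_{L^2}^2\Big)^{1/2}.
\]
We call the second term the \emph{variation}, and write $V^2h^s$ when the values are measured in $h^s$. Put $\|G\|_{*,I}=\sup|\int_I\int\langle G,\phi\rangle|$, the supremum being over $\|\phi\|_{V^2(I)}\le1$. The following facts are standard; compare \cite{HHK}.

\begin{lemma}\label{lem:V}
Let $\|\phi\|_{V^2}\le1$, and let $\eta(t,x)\ge0$.
\begin{enumerate}[\rm(a)]
\item We have $\|\phi\|_4\lesssim1$, and $\|\eta|\phi|\|_2\lesssim r^{3/2}\|\eta\|_{L^\infty_tL^2_x}^{1-4/r}\|\eta\|_4^{4/r}$ for $r\ge4$.
\item If $\phi$ has spectrum in $\Omega$, and $\|\eta|e^{it\Delta}g|\|_2\le\alpha\|g\|_{L^2}$ for all $g$ with spectrum in $\Omega$, then $\|\eta|\phi|\|_2\lesssim\alpha\log(2+\|\eta\|_4/\alpha)$.
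\item If $\|\psi\|_{V^2}\le1$ and $\phi,\psi$ have spectra in $|\xi|\le L$ and $|\xi|\ge L'$, then $\||\phi||\psi|\|_2\lesssim(L/L')^{1/4}$.
\item If $(i\partial_t+\Delta)z=G\in L^{4/3}_{t,x}$ and $t_0\in I$, then $\|z\|_{V^2(I)}\lesssim\|z(t_0)\|_{L^2}+\|G\|_{*,I}$, and $\|G\|_{*,I}\lesssim\|G\|_{4/3}$. The norm $\|z\|_{V^2(I)}$ is continuous in the endpoints of $I$ and subadditive over adjacent intervals. One can split $I$ into at most $1+\epsilon^{-2}\|z\|_{V^2(I)}^2$ intervals on which the variation is at most $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Approximate $e^{-it\Delta}\phi$ by stopping whenever it has moved by $2^{-k}$, and subtract consecutive approximations. This gives $\phi=\sum_{k\ge0}\phi_k$, where $\phi_k$ is a free solution of norm $O(2^{-k})$ on each of $O(4^k)$ intervals partitioning $I$. The spectrum is not enlarged.

Let $1/q+1/r=1/2$. The $L^q_tL^r_x$ Strichartz constant is $O(r^{1/2})$, by the $TT^*$ argument and the fact that the Hardy--Littlewood--Sobolev constant for $|t|^{-1+2/r}$, from $L^{q'}$ to $L^q$, is $O(r)$ \cite{L}. Thus $\|\phi_k\|_{L^q_tL^r_x}\lesssim r^{1/2}2^{-2k/r}$. Summing in $k$ and placing $\eta$ in $L^r_tL^q_x$ gives (a).

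For (b), sum the bounds $\|\eta|\phi_k|\|_2\lesssim\min(\alpha,2^{-k/2}\|\eta\|_4)$. For free solutions, (c) holds with $(L/L')^{1/2}$ by Bourgain's bilinear estimate \cite{B2}, applied to each pair of components; now use (b) twice.

The first bound in (d) follows by testing against $\sum1_{I_k}e^{it\Delta}g_k$ with $\sum\|g_k\|_{L^2}^2\le1$, and the second from (a). The rest holds because the variation is subadditive, its square is superadditive, and it is $O(\|G\|_{4/3})$ on every subinterval.
\end{proof}

\section{Estimates for the cubic resonances}
\subsection{Multilinear estimates}
Let $\cT(a,b,c)_j=\sum_{\mathcal R(j)}a_{j_1}\bar b_{j_2}c_{j_3}$, so that $F(a)=\cT(a,a,a)$. With $\tilde a(\tau,y)=\sum a_je^{i(j\cdot y-|j|^2\tau)}$ and normalized measure on $\T^3$,
\begin{equation}\label{torus}
\langle\cT(a_1,a_2,a_3),a_4\rangle=\int_{\T^3}\tilde a_1\overline{\tilde a_2}\tilde a_3\overline{\tilde a_4}.
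\end{equation}
In particular $\cV(a):=\langle F(a),a\rangle\ge0$, and the differential of $\cV$ is $4\re\langle F(a),\cdot\rangle$. We use the estimate of Herr and Kwak \cite[Theorem 1.1]{HK1}: for finitely supported $a$,
\begin{equation}\label{HK}
\|\tilde a\|_{L^4(\T^3)}\lesssim\big(\log(2+\#\operatorname{supp}a)\big)^{1/4}|a|.
\end{equation}
For $0<s\le1$ and $J\ge2$ put
\[
[a]_J=(\log J)^{1/2}|a|+J^{-s/2}|1_{\jp j>J}\,a|_s.
\]
Note that $[a]_2\lesssim|a|_s$.

\begin{lemma}\label{lem:tri}
For $J,J'\ge2$, any ordering $(k,l,m,p)$ of $(1,2,3,4)$, and any admissible $\mu$,
\begin{align}
|\langle\cT(a_1,a_2,a_3),a_4\rangle|&\lesssim_s[a_k]_J|a_l|\cdot[a_m]_{J'}|a_p|,\label{quad}\\
|\mu\cT(a_1,a_2,a_3)|&\lesssim_s\sum_{k=1}^3|\mu a_k|\prod_{l\ne k}[a_l]_J.\label{tame}
\end{align}
The last constant also depends on the admissibility constant of $\mu$.
\end{lemma}

\begin{proof}
Suppose $a$ is supported in $\jp j\le J$, and split $b$ into its restrictions $b_Q$ to squares of side $J$. The products $\tilde a\tilde b_Q$ are almost orthogonal, so \eqref{HK} gives $\|\tilde a\tilde b\|_{L^2}\lesssim(\log J)^{1/2}|a||b|$. For general $a$, add the dyadic shells beyond $J$ to get $\|\tilde a\tilde b\|_{L^2}\lesssim_s[a]_J|b|$. Then \eqref{quad} follows from \eqref{torus} and Cauchy--Schwarz. On $\mathcal R(j)$ we have $|j|^2\le|j_1|^2+|j_3|^2$, hence $\mu(j)\lesssim\mu(j_1)+\mu(j_3)$. Applying \eqref{quad} to the absolute values of the entries gives \eqref{tame}.
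\end{proof}

\subsection{Growth in $j$ and reduction of the scattering norm}
Define
\[
\Gamma(J)=\big\|\min(\jp j,J^{1-s}\jp j^s)\,u_0\big\|_{L^2}.
\]

\begin{proposition}\label{growth}
Let $0<s\le1$ and $\|u_0\|_{L^2_xh^s}\le R$. There is $C=C(s,R)$ with the following property. If $u$ is a solution on $[0,T]$ with $\|u\|_4^4\le S$, where $S\ge2$, and $J=CS^{4/s}$, then
\[
\|u\|_{L^\infty_tL^2_xh^s}\le2\Gamma(J),\qquad\|u\|_{L^4_{t,x}h^s}\le J^2.
\]
\end{proposition}

\begin{proof}
Let $\mu(j)=\min(J^{s-1}\jp j,\jp j^s)$, which is admissible uniformly in $J$. Let $x_0=\|\mu u_0\|_{L^2}\le R$, and suppose $x_0>0$. We show that $\|\mu u(t)\|_{L^2}\le2x_0$ on $[0,T]$. By continuity, we may assume this bound and improve it.

Split $[0,T]$ into $O(S\log^2J)$ intervals on which $\|u\|_4\le\epsilon(\log J)^{-1/2}$. Since $[u]_J\le(\log J)^{1/2}|u|+J^{-s/2}|\mu u|$, Strichartz and \eqref{tame} give, on each of them,
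\[
\|\mu u\|_4\lesssim x_0+(\epsilon+J^{-s/2}\|\mu u\|_4)^2\|\mu u\|_4.
\]
For $\epsilon$ small and $C$ large, continuity yields $\|\mu u\|_4\lesssim x_0$ there. On the whole interval we obtain
\begin{equation}\label{muL4}
\|\mu u\|_4^4\lesssim S(\log J)^2x_0^4.
\end{equation}

Write $\mu(j)^2=\varphi(\jp j^2)$, where $\varphi(b)=\min(J^{2s-2}b,b^s)$ is increasing and concave, and put $b_k=\jp{j_k}^2$. By symmetrization,
\[
\frac d{dt}\|\mu u\|_{L^2}^2=\frac12\im\int\sum_{j_0}\sum_{\mathcal R(j_0)}\Omega\,\bar u_{j_0}u_{j_1}\bar u_{j_2}u_{j_3}\,dx,\qquad
\Omega=\varphi(b_0)-\varphi(b_1)+\varphi(b_2)-\varphi(b_3).
\]
Order the frequencies so that $b_{(1)}\ge\dots\ge b_{(4)}$. The relation $b_0+b_2=b_1+b_3$ pairs the largest with the smallest, so $b_{(1)}-b_{(2)}=b_{(3)}-b_{(4)}$. By concavity,
\[
|\Omega|=\big(\varphi(b_{(3)})-\varphi(b_{(4)})\big)-\big(\varphi(b_{(1)})-\varphi(b_{(2)})\big)\le\varphi(b_{(3)})\le\mu(j_{(2)})\mu(j_{(3)}).
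\]
If $b_{(1)}\le J^2$, then $\Omega=0$ because $\varphi$ is linear on $[0,J^2]$. Otherwise $\mu(j_{(1)})=\jp{j_{(1)}}^s>J^s$. In all cases,
\[
|\Omega|\le J^{-s/2}\mu(j_{(1)})\mu(j_{(2)})\mu(j_{(3)})\prod_{k=0}^3\jp{j_k}^{-s/8}.
\]
Apply \eqref{quad} with $s/8$ in place of $s$ and with both cutoffs equal to $2$. Together with \eqref{muL4}, this gives
\[
\big|\|\mu u(t)\|_{L^2}^2-x_0^2\big|\lesssim J^{-s/2}\|\mu u\|_4^3\|u\|_4\lesssim J^{-s/2}(\log J)^{3/2}SR\,x_0^2.
\]
For $C$ large the left side is at most $x_0^2$, which closes the bootstrap. Both conclusions follow from $\jp j^s\le J^{1-s}\mu(j)$, $\Gamma(J)=J^{1-s}x_0$ and \eqref{muL4}.
\end{proof}

In particular, in Proposition \ref{local}(3) it suffices to know that $u\in L^4_{t,x}\ell^2$.

\section{The barrier estimate: observations and preparations}
\subsection{Statement and bootstrap hypotheses}
We state the estimate at frequency $1$. The function $w$ below carries the very high frequencies; for Theorem \ref{thmA} it is zero.

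\begin{proposition}\label{barrier}
Given $0<s\le1$ and $M\ge1$, there are $\varepsilon_0,\delta_0,C_0>0$ with the following property. Let $0<\delta\le\delta_0$ and put
\[
n=\delta^{-6},\qquad\lambda=\delta^{-1/40}.
\]
Let $u$ be a solution on $I=[0,T]$ with $\|u_0\|_{L^2}\le M$ and
\begin{equation}\label{H1}
T\le e^n,\qquad\|u\|_{L^4_{t,x}h^s}\le e^n,\qquad\|u\|_{L^\infty_tL^2_xh^s}\le e^\lambda.
\end{equation}
Suppose $w\in C_tL^2_xh^s$ has spectrum in $|\xi|\ge\delta^{-40}$, that $G_w:=(i\partial_t+\Delta)w-F(w)\in L^{4/3}_{t,x}$, and that for all intervals $I'\subset I$
\begin{equation}\label{H2}
\|w\|_{V^2h^s}\le\varepsilon_0,\qquad\|G_w\|_{*,I'}\le\delta^2,\qquad\|\min(|D|,1)(u_0-w(0))\|_{L^2}\le\delta^2.
\end{equation}
Then $\|u\|_4^4\le C_0(1+T)$.
\end{proposition}

In Sections 4 and 5, implicit constants depend only on $s$ and $M$, and $\delta$ is sufficiently small. Fix the absolute constants $N_*=1/400$ and $N_0=32^{-9001}N_*$, and put
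\[
v=u-w,\qquad P=P_{\le1},\qquad f=Pu=Pv,\qquad X(N,I')=\|P_{>N}v\|_{V^2(I')}.
\]
The quantity $X$ is nonincreasing in $N$. The low frequency part solves
\[
(i\partial_t+\Delta)f=F(f)+\cE,\qquad\cE=PF(u)-F(f).
\]
Call $\zeta$ a \emph{test field} if either $\zeta=F(f)$, or $\zeta=a(t,x)\partial_x^\alpha f$ with $|\alpha|\le2$ and $a$ a scalar function with $|a|\le1$ and spectrum in $|\xi|\le1/100$. Define
\[
\cD=\sup_\zeta\sup_{T'\le T}\Big|\int_0^{T'}\!\!\int\langle\cE,\zeta\rangle\,dx\,dt\Big|.
\]
We assume
\begin{equation}\label{boot}
\cD\le\delta^2,\qquad X(N_*,I)\le\delta,
\end{equation}
and we will improve both bounds by a factor $1/2$. The two quantities are continuous in $T$, since $\cE\in L^{4/3}_{t,x}$ and the test fields are bounded in $L^4_{t,x}$. At $T=0$ they are $0$ and $O(\delta^2)$. Hence \eqref{boot} will hold unconditionally. The proposition then follows, because $u=f+P_{>1}v+w$ and $\|f\|_4^4\lesssim T$ by Bernstein's inequality.

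\subsection{Two observations}
\textbf{1. The effective coupling is $\lambda$.} Put
\[
[a]=\lambda^{1/2}|a|+e^{-2\lambda}|a|_s.
\]
Then $[a]_J\lesssim[a]$ for $J=e^{4\lambda/s}$. So each bracket in Lemma \ref{lem:tri} may be replaced by $[\cdot]$ or by $|\cdot|_s$. In particular $[\cT(a,b,c)]\lesssim[a][b][c]$.

Let $z$ be a piece of $v$ or of $w$. Mass conservation and \eqref{H1} give $\|[z]\|_{L^\infty_tL^2_x}\lesssim\lambda^{1/2}$ and $\|z\|_{L^4_{t,x}h^s}\lesssim e^n$. The function $e^{-2\lambda}|z|_s$ has $L^\infty_tL^2_x$ norm $O(e^{-\lambda})$. Apply Lemma \ref{lem:V}(a) with $r=n$ to $[z]$ and to this function. On any subinterval we obtain
\begin{align}
\|[z]|\phi|\|_2&\lesssim\delta^{-10}\|\phi\|_{V^2},\label{crude}\\
\|[z]|\phi|\|_2&\lesssim\lambda^{1/2}\||z||\phi|\|_2+\delta^2\|\phi\|_{V^2}.\label{fine}
\end{align}
For pieces $z$ of $f$, Bernstein's inequality also gives $\|[z]\|_\infty\lesssim\lambda^{1/2}$.

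\medskip
\textbf{2. The energy of $f$ stays small.} Let $E=\int\frac12|\nabla f|^2+\frac14\cV(f)\,dx$. Then $E'=\im\int\langle\cE,-\Delta f+F(f)\rangle\,dx$, so $E(t)\le E(0)+3\cD$.

By \eqref{H2}, $\|\nabla f(0)\|_{L^2}\lesssim\delta^2$. By \eqref{quad} and the Gagliardo--Nirenberg and Bernstein inequalities,
\[
\int\cV(f(0))\lesssim\int[f(0)]^2|f(0)|^2\lesssim\lambda\delta^4+e^{-2\lambda}.
\]
Since $\cV\ge0$, these bounds and \eqref{boot} give
\begin{equation}\label{energy}
\sup_I\|\nabla f(t)\|_{L^2}\lesssim\delta,\qquad\sup_I\|P_{>N_0}v(t)\|_{L^2}\lesssim\delta.
\end{equation}

\section{Interaction Morawetz estimate and long time Strichartz estimate}
\subsection{Frequency localized interaction Morawetz estimate}
For a function $z$ with values in a Hilbert space, put
\[
\rho_z=\int|z|^2dx_2,\qquad p_z=\im\int\langle\partial_1z,z\rangle\,dx_2,\qquad k_z=\int|\partial_1z|^2dx_2.
\]
Let $z\otimes\bar g$ denote $z(t,x_1,x_2)\otimes\overline{g(t,x_1,y_2)}$, a function of $(t,x_1,x_2,y_2)$. Its squared $L^2$ norm is $\iint\rho_z\rho_g\,dx_1dt$. The following is a version of the estimate of \cite{PV}. It also holds with the two coordinates exchanged.

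\begin{proposition}\label{mor}
Let $z,z'$ be pieces of $f$, and let $g=e^{it\Delta}g_0$ take values in any Hilbert space. Then
\[
\|\partial_1(z\otimes\bar z')\|_2^2\lesssim\delta,\qquad
\|\partial_1(z\otimes\bar g)\|_2^2\lesssim\|g_0\|_{L^2}\big(\|g_0\|_{L^2}+\|\partial_1g_0\|_{L^2}\big).
\]
\end{proposition}

\begin{proof}
We treat both cases together, letting $g$ be either $f$ or a free solution. By density we may assume that its spectrum is compact. A direct computation gives
\begin{align*}
\partial_t\rho_f&=-2\partial_1p_f+2\im\int\langle\cE,f\rangle\,dx_2,\\
\partial_tp_f&=\partial_1\Big(\tfrac12\partial_1^2\rho_f-2k_f-\tfrac12\int\cV(f)\,dx_2\Big)+\re\int\big(\langle\cE,\partial_1f\rangle-\langle\partial_1\cE,f\rangle\big)dx_2.
\end{align*}
A free solution obeys the same identities without $\cV$ and $\cE$.

Fix a Schwartz function $\kappa\ge0$ on $\R$ with $\kappa\ge1$ on $[-1,1]$ and $\hat\kappa$ supported in $[-1/100,1/100]$. For $h_0\in\R$, let $\sigma(h)=\int_{-\infty}^{h-h_0}\kappa$, and define
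\[
\mathcal I(t)=\iint\sigma(x_1-y_1)\big(p_f(x_1)\rho_g(y_1)-\rho_f(x_1)p_g(y_1)\big)dx_1dy_1.
\]
Differentiate and integrate by parts. The terms containing $\cV$ are nonnegative. The terms containing neither $\cV$ nor $\cE$ add up to
\begin{multline*}
\iint\sigma'(x_1-y_1)\big(2k_f\rho_g+2\rho_fk_g+\partial_1\rho_f\,\partial_1\rho_g-4p_fp_g\big)dx_1dy_1\\
=2\int\sigma'(h)\,\|\partial_1(f(\cdot+he_1)\otimes\bar g)(t)\|_{L^2}^2\,dh,
\end{multline*}
where $f$ is evaluated at $x_1$ and $g$ at $y_1$ in the first line. The error coming from the equation for $f$ is
\[
\re\int\langle\cE,2A\partial_1f+(\partial_1A)f\rangle\,dx-2\im\int\langle\cE,Bf\rangle\,dx,\qquad A=\sigma*\rho_g,\quad B=\sigma*p_g.
\]
If $g=f$, there is a second error of the same form. The functions $A$, $\partial_1A$ and $B$ have spectrum in $|\xi|\le1/100$, and they are $O(\beta)$, where $\beta=\sup_t\|g\|_{L^2}(\|g\|_{L^2}+\|\partial_1g\|_{L^2})$. So the time integral of the errors is $O(\beta\cD)$.

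If $g=f$, then $\beta\lesssim1$ and $|\mathcal I|\lesssim\delta$ by \eqref{energy}. If $g$ is free, then $|\mathcal I|\lesssim\beta$. Let $D(h)=\|\partial_1(f(\cdot+he_1)\otimes\bar g)\|_2$. We have shown that $\int_{h_0-1}^{h_0+1}D(h)^2dh$ is $O(\delta)$, respectively $O(\beta)$, uniformly in $h_0$. Since $f$ is the convolution of itself with a fixed Schwartz function, the same bound holds for $\sup_hD(h)^2$. Translations in $x_2$ or $y_2$ do not affect $D$, so averaging over translates finishes the proof.
\end{proof}

\subsection{Three bilinear estimates}
\begin{proposition}\label{bil}
\begin{enumerate}[\rm(a)]
\item If $z,z'$ are pieces of $f$ whose spectra are separated by $L$ in one coordinate, then $\||z||z'|\|_2\lesssim\delta^{1/2}L^{-1}$.
\item If $z$ is a piece of $f$, then $\||w|_s|z|\|_2\lesssim\delta^{14}$.
\item If $z$ is a piece of $v$, $N_0\le N\le1$, and $\phi$ has spectrum in $|\xi|\ge N$, then on every $I'\subset I$
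\[
\|[z]|\phi|\|_2\lesssim\lambda^{1/2}\big(\delta^{1/20}+X(N/4,I')\big)\|\phi\|_{V^2(I')}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For a piece $z$ of $f$, Bernstein's inequality in $x_2$ gives $|z|^2\lesssim\rho_z$. Hence $\||z||g|\|_2\lesssim\|z\otimes\bar g\|_2$. Part (a) follows from Proposition \ref{mor} and Plancherel in the separating coordinate.

Next let $N\ge N_0$, let $z$ be a piece of $f$ with spectrum in $|\xi|\le N/2$, and let $\psi$ be a free solution with spectrum in $|\xi_1|\ge N/\sqrt2$. We claim that
\begin{equation}\label{line}
\iint\rho_z\rho_\psi\,dx_1dt\lesssim N^{-1}\|\psi(0)\|_{L^2}^2.
\end{equation}
Put $g=\partial_1^{-1}\psi$, so that $z\otimes\bar\psi=\partial_1(z\otimes\bar g)-\partial_1z\otimes\bar g$. The last term has $x_1$-frequency at least $N/5$, so its norm is $O(\|\partial_1(\partial_1z\otimes\bar g)\|_2)$. As $\partial_1z$ is a piece of $f$, Proposition \ref{mor} gives \eqref{line}. Every free solution with spectrum in $|\xi|\ge N$ is the sum of one such $\psi$ and one with the coordinates exchanged.

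Taking $N=\delta^{-40}$ and using Lemma \ref{lem:V}(b), we get $\||w|_s|z|\|_2\lesssim\delta^{20}n$. This is (b).

For (c), use \eqref{fine} and split $z$ at frequency $N/4$. The high part is handled by H\"older's inequality. It remains to show that
\begin{equation}\label{strength}
\iint|z|^2|\phi|^2\lesssim\delta^{1/10}\|\phi\|_{V^2}^2
\end{equation}
when $z$ is a piece of $f$ with spectrum in $|\xi|\le N/2$. Put $q=|z|^2$. Then $q\le\sum_L|P_Lq|$, summed over dyadic $L\le1$. We bound each term in two ways.

First, decompose $z$ smoothly into parts with spectra in squares of side comparable to $L/100$. Only $O(L^{-2})$ pairs of parts contribute to $P_Lq$, and each such pair is separated by $\gtrsim L$ in some coordinate. By (a),
\[
\|P_Lq\|_2\lesssim\delta^{1/2}L^{-3}.
\]
Second, the kernel of $P_L$ gives
\[
|P_Lq|(t,x)\lesssim L\int L\jp{Lh}^{-2}\rho_z(t,x_1-h)\,dh,
\]
and likewise in the other coordinate. By \eqref{line} for translates of $z$, free solutions $\psi$ with spectrum in $|\xi|\ge N$ satisfy $\iint|P_Lq||\psi|^2\lesssim L\|\psi(0)\|_{L^2}^2$.

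Now use Lemma \ref{lem:V}(b) with $\eta=|P_Lq|^{1/2}$, or alternatively H\"older's inequality, to get
\[
\iint|P_Lq||\phi|^2\lesssim\min\big(L\log^2(2/L),\ \delta^{1/2}L^{-3}\big)\|\phi\|_{V^2}^2.
\]
Splitting the sum over $L$ at $\delta^{1/8}$ proves \eqref{strength}.
\end{proof}

\subsection{Long time Strichartz estimate}
We begin with a polynomial bound at the lowest threshold $N_0$.

\begin{lemma}\label{stage1}
We have $X(N_0,I)\lesssim\delta^{-139}$.
\end{lemma}

\begin{proof}
Tile the frequency plane with squares $Q$ of side $d=\delta^7$. Take a smooth partition of unity $\psi_Q$, formed by translates of one function, with $\psi_Q$ supported in the double of $Q$. Write
\[
u=\sum_Qu_Q+u_\infty,\qquad u_Q=\psi_Q(D)P_{\le1/4}v,\qquad u_\infty=P_{>1/4}v+w.
\]
The $O(d^{-2})$ nonzero $u_Q$ are pieces of $f$, and $\|u_\infty\|_{V^2}\lesssim1$ by \eqref{boot}. Expand $F(u)$ into $O(\delta^{-42})$ trilinear terms. Call a term \emph{local} if its inputs are $u_{Q_1},u_{Q_2},u_{Q_3}$, with centers differing pairwise by at most $4d$ in each coordinate.

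\emph{Nonlocal terms.} The inputs of such a term can be labelled $z_1,z_2,z_3$ so that either $z_1,z_2$ are pieces of $f$ with spectra separated by $d$ in one coordinate, or $z_2=u_\infty$. In the first case let $\eta=[z_1]_J|z_2|$ with $J=e^{4n/s}$. Proposition \ref{bil}(a) and \eqref{H1} give
\[
\|\eta\|_2\lesssim n^{1/2}\delta^{1/2}d^{-1}+e^{-2n}\|z_1\|_{L^4_{t,x}h^s}\|z_2\|_4\lesssim\delta^{-10}.
\]
In the second case let $\eta=[z_1]|z_2|$, which obeys the same bound by \eqref{crude}. In both cases, \eqref{quad} and \eqref{crude} bound the $\|\cdot\|_{*,I'}$ norm of the term by $C\delta^{-10}\|\eta\|_{L^2(I'\times\R^2)}$.

The sum of $\|\eta\|_2^2$ over all nonlocal terms is $O(\delta^{-62})$. Split $I$ into $O(\delta^{-126})$ intervals $I^*$ on which this sum is at most $\delta^{64}$. By Cauchy--Schwarz, the nonlocal terms together have $\|\cdot\|_{*,I'}$ norm $O(\delta^{-10-21+32})=O(\delta)$ for every $I'\subset I^*$.

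\emph{Local terms.} Fix $I^*$ and let
\[
\mathcal A_k=\{N_0/4+20kd\le|\xi|\le1/8-20kd\}.
\]
We prove by induction on $k$ that
\begin{equation}\label{ind}
\|u_Q\|_{V^2(I')}\le\delta^{1/2}\quad\text{if $Q$ is centered in $\mathcal A_k$, $I'\subset I^*$ and $|I'|\le2^k$.}
\end{equation}
For such $Q$ we have $(i\partial_t+\Delta)u_Q=\psi_Q(D)F(u)$, and $\|u_Q(t)\|_{L^2}\lesssim\delta$ by \eqref{energy}. Only $O(1)$ local terms contribute, and their squares are centered within $20d$ of the center of $Q$.

If $k=0$, each of them has $L^1_tL^2_x$ norm $O(\lambda d^2)$, by Bernstein's inequality. If $k\ge1$, their squares are centered in $\mathcal A_{k-1}$. Applying the induction hypothesis to the two halves of $I'$ gives $\|u_{Q_i}\|_{V^2(I')}\le2\delta^{1/2}$. By \eqref{quad} and \eqref{fine}, each local term then has $\|\cdot\|_{*,I'}$ norm $O(\lambda\delta^{3/2})$. In either case Lemma \ref{lem:V}(d) yields
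\[
\|u_Q\|_{V^2(I')}\lesssim\delta,
\]
which proves \eqref{ind}.

Take $k=\lceil2n\rceil$. Then $2^k\ge T$ and $20kd=O(\delta)$. So $\|u_Q\|_{V^2(I^*)}\lesssim\delta$ for every $Q$ centered in $N_0/2\le|\xi|\le1/10$. Sum over these $O(\delta^{-14})$ squares and over the intervals $I^*$, and use \eqref{boot} for the higher frequencies.
\end{proof}

The next estimate allows us to remove the polynomial loss.

\begin{lemma}\label{stage2}
Let $32N_0\le N\le N_*$ and $t'\in I'\subset I$, and put $Y=X(N/32,I')$. Then
\[
X(N,I')\lesssim\|P_{>N}v(t')\|_{L^2}+\delta^2+\varepsilon_0\delta+\lambda(\delta^{1/20}+Y)^2Y.
\]
\end{lemma}

\begin{proof}
We have $(i\partial_t+\Delta)v=F(v+w)-F(w)-G_w$. Test the right side against $\phi$ with spectrum in $|\xi|\ge N$ and $\|\phi\|_{V^2(I')}\le1$. The term $G_w$ contributes at most $\delta^2$.

The function $F(P_{\le N/8}v)$ contributes nothing, by its spectrum. The rest of $F(v)$ is a sum of three terms, each having one input $y=P_{>N/8}v$ and two inputs $z,z'$ that are pieces of $v$. By \eqref{quad} and Proposition \ref{bil}(c), each contributes
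\[
\lesssim\|[z]|y|\|_2\|[z']|\phi|\|_2\lesssim\lambda(\delta^{1/20}+Y)^2Y.
\]

The remaining terms contain both $w$ and $v$. Split each $v$ as $P_{\le N_*}v+y_*$. If $P_{\le N_*}v$ occurs, pair it with $w$ and pair the third input with $\phi$. Proposition \ref{bil}(b) and \eqref{crude} give $O(\delta^4)$.

Otherwise pair $w$ with $y_*$, using $\||w|_s|y_*|\|_2\lesssim\varepsilon_0\delta$. The third input is $w$ or $y_*$. Both $\||w|_s|\phi|\|_2$ and $\|[y_*]|\phi|\|_2$ are $O(1)$, the latter by \eqref{fine} and \eqref{boot}. Lemma \ref{lem:V}(d) completes the proof.
\end{proof}

\begin{proposition}[Long time Strichartz estimate]\label{LTS}
If $\varepsilon_0$ and $\delta_0$ are small enough, then $X(N_*,I)\le\delta/2$.
\end{proposition}

\begin{proof}
Let $N_k=32^kN_0$. By Lemmas \ref{stage1} and \ref{lem:V}(d), together with \eqref{energy}, we can split $I$ into $O(\delta^{-280})$ intervals on which $X(N_0,\cdot)\lesssim\delta$.

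Suppose that $k<9000$ and that $I$ is split into $p$ intervals on which $X(N_k,\cdot)\lesssim\delta$. Merge them into groups of at most $\lfloor\delta^{-1/30}\rfloor$ consecutive intervals. On each group $X(N_k,\cdot)\lesssim\delta^{29/30}$. So Lemma \ref{stage2} and \eqref{energy} give
\[
X(N_{k+1},\cdot)\lesssim\delta+\delta^{-1/40+1/10+29/30}\lesssim\delta.
\]
The number of groups is at most $\max(1,C\delta^{1/30}p)$. After $9000$ steps a single interval remains, that is, $X(N_*/32,I)\lesssim\delta$.

Finally apply Lemma \ref{stage2} with $N=N_*$ and $t'=0$, and use \eqref{H2}. This gives $X(N_*,I)\lesssim\delta^2+\varepsilon_0\delta+\delta^{1+3/40}$.
\end{proof}

\subsection{The commutator estimate}
The following bound improves the first half of \eqref{boot}. With Proposition \ref{LTS}, it completes the proof of Proposition \ref{barrier}.

\begin{proposition}
We have $\cD\lesssim\delta^{2+1/20}$.
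\end{proposition}

\begin{proof}
Let $\zeta$ be a test field. Write $\cE=\cE_1+\cE_2$, where $\cE_1=PF(v)-F(Pv)$ and $\cE_2=P(F(v+w)-F(v))$.

Put $v^-=P_{\le1/100}v$ and $v^+=v-v^-$. Let $\zeta^-$ be obtained from $\zeta$ by replacing $f$ with $v^-$, and let $\zeta^+=\zeta-\zeta^-$. Then $\zeta^-$ has spectrum in $|\xi|\le3/50$. By the first observation of Section 4, $|\zeta^+|\lesssim\lambda|z^+|$ for a piece $z^+$ of $v^+$. Likewise $[\zeta^\pm]\lesssim\lambda([z]+[z'])$ for pieces $z,z'$ of $v$. Now expand all four factors in
\[
\int\langle\cE_1,\zeta\rangle\,dx=\int\langle F(v),P\zeta\rangle\,dx-\int\langle F(Pv),\zeta\rangle\,dx
\]
into plus and minus parts.

In a term with at most one plus factor, only frequencies $|\xi|\le1/10$ contribute, and $P$ is the identity there. These terms cancel between the two integrals. In every other term, apply \eqref{quad} with two plus factors measured in $|\cdot|$ and the other two factors in $[\cdot]$. The functions $P\zeta^\pm$ are averages of translates of $\zeta^\pm$. So Proposition \ref{bil}(c) with $N=1/100$, and \eqref{boot}, bound the spacetime integral by
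\[
C\lambda\sup_{z,z^+}\|[z]|z^+|\|_2^2\lesssim\lambda^2\delta^{1/10}\delta^2=\delta^{2+1/20}.
\]

In $\cE_2$, split each $v$ as $f+P_{>1}v$. Terms with one input $w$ and two inputs $f$ are annihilated by $P$. Every other term has inputs $w,\psi,z$ in some order, where $\psi\in\{w,P_{>1}v\}$ and $z\in\{w,f,P_{>1}v\}$. Also $|\zeta|\lesssim\lambda|z'|$ for a piece $z'$ of $f$. By Proposition \ref{bil}(b) and \eqref{crude}, such a term contributes
\[
\lesssim\||w|_s|P\zeta|\|_2\,\|[z]|\psi|\|_2\lesssim\lambda\delta^{14}\delta^{-10}\le\delta^3.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}
Since $\bar u(-t)$ solves \eqref{eq} whenever $u$ does, we consider only positive times. For Theorem \ref{thmB} we take $s=1/2$, noting that $\ell^2_\omega\subset h^{1/2}$. Let $M=1+\|u_0\|_{L^2}$.

\subsection{Exclusion of finite time blowup}
Suppose $T_+<\infty$. By Propositions \ref{local} and \ref{growth}, the $L^4_{t,x}\ell^2$ norm on $[0,T_+)$ is infinite. For large $K$, choose $T_K<T_+$ such that $\|u\|_4^4=K^3$ on $[0,T_K]$. On this interval Proposition \ref{growth} gives
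\begin{equation}\label{apriori}
\|u\|_{L^\infty_tL^2_xh^s}\le2\Gamma(J),\qquad\|u\|_{L^4_{t,x}h^s}\le J^2,\qquad\log J\lesssim\log K.
\end{equation}
The rescaled solution $K^{-1}u(t/K^2,x/K)$ has the same norms on $[0,K^2T_K]$. If Proposition \ref{barrier} applies to it, then $K^3\le C_0(1+K^2T_+)$, which is false for large $K$. It therefore suffices to verify \eqref{H1} and \eqref{H2} along some sequence $K\to\infty$, $\delta\to0$.

\medskip
\textbf{Case 1: the data satisfy \eqref{tail1}.} Let $R\to\infty$ along a sequence on which the expression in \eqref{tail1} is bounded. Take $K=R^2$, $\delta=(\log R)^{-41}$ and $w=0$. Since $\Gamma(J)\lesssim J$ and $\lambda=(\log R)^{41/40}$, \eqref{apriori} implies \eqref{H1}. Moreover,
\[
\|\min(|D|/K,1)u_0\|_{L^2}\lesssim R^{-1}+(\log R)^{-100}=o(\delta^2),
\]
which gives \eqref{H2}.

\medskip
\textbf{Case 2: $u_0\in L^2_x\ell^2_\omega$.} Put $\theta=1/250$. Since $t\mapsto t^\theta$ is subadditive,
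\[
\min(\jp j,J^{1/2}\jp j^{1/2})\lesssim e^{(\log J)^\theta}\omega(j).
\]
Hence $\Gamma(J)\lesssim e^{(\log J)^\theta}$. Let $m$ be large and let $\delta=m^{-1/5}$, so that $n=m^{6/5}$ and $\lambda=m^{1/200}$. Then \eqref{H1} holds for every $K\in[e^m,e^{2m}]$. It remains to choose $K$ and $w$.

Fix $K_0$, independent of $m$, so large that the solution $W$ with data $P_{>K_0}u_0$ is global and satisfies $\|W\|_{V^2h^s}\le\varepsilon_0$ on every interval. This is possible by Proposition \ref{local}(2) and Lemma \ref{lem:V}(d). Put $L=\delta^{-40}$. For the $\gtrsim m/\log m$ values $K=e^mL^{4i}\le e^{2m}$, $i=0,1,\dots$, let
\[
\Pi_K=P_{\le KL^2}-P_{\le K/L}.
\]
These multipliers have disjoint supports. The Littlewood--Paley and Minkowski inequalities give $\sum_K\|\Pi_KF(W)\|_{4/3}^2\lesssim\|F(W)\|_{4/3}^2\lesssim1$. By Lemma \ref{lem:V}(d), some $K$ therefore satisfies
\begin{equation}\label{gap}
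\|\Pi_Ku_0\|_{L^2}+\|\Pi_KW\|_{V^2}\lesssim(\log m/m)^{1/2}=o(\delta^2).
\end{equation}
Take $w=P_{>KL}W$. After rescaling, it has the required spectrum and satisfies the first bound in \eqref{H2}. Since $u_0-w(0)=P_{\le KL}u_0$,
\[
\|\min(|D|/K,1)(u_0-w(0))\|_{L^2}\le2M/L+\|\Pi_Ku_0\|_{L^2}=o(\delta^2).
\]

Finally, $G_w=P_{>KL}F(W)-F(w)$. Write $W=W^-+\Pi_KW+W^+$, where $W^-=P_{\le K/L}W$ and $W^+=P_{>KL^2}W$. Then $w=P_{>KL}\Pi_KW+W^+$. By \eqref{quad} and \eqref{gap}, all terms of $G_w$ containing $\Pi_KW$ are $o(\delta^2)$ in $L^{4/3}_{t,x}$.

Because $P_{>KL}F(W^-)=0$, what remains is $-P_{\le KL}F(W^+)$ and terms containing both $W^-$ and $W^+$. Test these against $\phi$ with $\|\phi\|_{V^2}\le1$. Apply Lemma \ref{lem:V}(c) to the pair $(P_{\le KL}\phi,W^+)$ in the first term and to $(W^-,W^+)$ in the others, placing the two remaining factors in $L^4_{t,x}$. The result is $O(L^{-1/4})=O(\delta^{10})$ on any time interval. This proves \eqref{H2}.

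\medskip
In both cases $T_+=\infty$. In particular, Theorem \ref{thmA}(1) holds.

\subsection{Scattering}
Let $\tilde u$ be the solution with data $\tilde u_0=e^{-i|x|^2/4}u_0$. If $u_0\in L^2_x\ell^2_\omega$, then $\tilde u_0$ lies in the same space.

If instead \eqref{tail2} holds, let $g=\chi(x/R)P_{\le R}u_0$. Then $\|\nabla(e^{-i|x|^2/4}g)\|_{L^2}\lesssim RM$, and hence
\[
\|1_{|D|>R^2}\tilde u_0\|_{L^2}\lesssim M/R+\|\hat u_0\|_{L^2(|\xi|>R)\ell^2}+\|u_0\|_{L^2(|x|>R)\ell^2}.
\]
So $\tilde u_0$ satisfies \eqref{tail1}.

In both cases $\tilde u$ is global, and therefore lies in $L^4_{t,x}h^s$ on $[0,1]$. Since $F(ca)=|c|^2cF(a)$ for scalars $c$, the system has the pseudoconformal symmetry. By uniqueness,
\[
u(t,x)=\frac1{1+t}\exp\Big(\frac{i|x|^2}{4(1+t)}\Big)\,\tilde u\Big(\frac t{1+t},\frac x{1+t}\Big),\qquad t\ge0.
\]
This transformation preserves the $L^4_{t,x}h^s$ norm, so $u\in L^4_{t,x}h^s$ on $[0,\infty)$. Proposition \ref{local}(3) now gives Theorem \ref{thmA}(2) and Theorem \ref{thmB}. \qed

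\begin{proof}[Proof of Corollary \ref{cor}]
Data in $H^s_x\ell^2$ satisfy \eqref{tail1}, so the solution is global in $L^2_xh^s$. By \eqref{quad}, $|F(a)-F(b)|\lesssim(|a|_s+|b|_s)^2|a-b|$. On a compact time interval, Strichartz estimates then give
\[
\sup_t\|u(t,\cdot+h)-u(t)\|_{L^2}\lesssim\|u_0(\cdot+h)-u_0\|_{L^2},
\]
with a constant depending only on the $L^4_{t,x}h^s$ norm. Squaring and integrating against $|h|^{-2-2s}dh$ shows that $H^s_x$ regularity persists. The part $|h|<\epsilon$ of the integral tends to zero with $\epsilon$, uniformly in $t$ and along convergent sequences of data. So continuity in time and continuous dependence pass from $L^2_xh^s$ to $H^s(\R^2\times\T^2)$.
\end{proof}

\section{Appendix: further remarks}
\begin{remark}
The argument does not settle the problem in Remark \ref{open}, for the following reason. For general data in $L^2_xh^s$, \eqref{apriori} only allows a coupling $\lambda$ of order $\log K$. Square summability only supplies frequency bands on which the data have norm about $(\log K)^{-1/2}$, whereas Proposition \ref{barrier} needs a much higher negative power of $\lambda$. Theorem \ref{thmA} closes this gap by making the data smaller, and Theorem \ref{thmB} by making $\lambda$ smaller. The exponents $100$ and $1/250$ have not been optimized.
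\end{remark}

\begin{remark}
The defocusing sign enters only through $\cV\ge0$, in \eqref{energy} and in Proposition \ref{mor}. Proposition \ref{growth} holds for both signs.
\end{remark}

\end{document}
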